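# Smooth densities for fractional Volterra equations without Malliavin calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besalú, Márquez-Carreras and Nualart proved that the solution of a uniformly elliptic Volterra equation driven by a fractional Brownian motion with $H>1/2$ has a smooth density. We give a short, self-contained proof. After conditioning on all of the noise except one Gaussian vector, which acts only on a last short interval, the characteristic function becomes a finite-dimensional oscillatory integral with no stationary point. We also show that nondegeneracy at the initial point alone does not imply the existence of a density.

## 1. Introduction

Let $W$ be an $m$-dimensional fractional Brownian motion with Hurst parameter $H\in(\frac12,1)$, and let $x_0\in\mathbb R^d$. Consider the equation

$$
X_u=x_0+\int_0^u b(u,s,X_s)\,ds+\int_0^u\sigma(u,s,X_s)\,dW_s,\qquad u\in[0,T], \tag{1}
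$$

where the last integral is a pathwise Riemann–Stieltjes integral.

**Known results.** Existence and uniqueness for such equations were established in [DT, BR]. The main theorem of Besalú, Márquez-Carreras and Nualart [BMN, Theorem 4.5] says that $X_t$ has a $C^\infty$ density for every $t>0$ when the coefficients are smooth in $x$ and $\sigma$ is bounded and uniformly elliptic. Its hypotheses are recalled in Section 2. It extends the results of [HN, NS] for differential equations. Related theorems cover Hörmander's condition [BH] and delay equations [LT].

All these density theorems use Malliavin calculus. To my knowledge, the proof in [BMN] is the only known proof of smoothness for (1). It has four parts:

1. Global a priori bounds for the solution and for linear Volterra equations, obtained by fractional calculus.
2. Fréchet differentiability of all orders with respect to the whole driving path.
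3. Moment bounds for all Malliavin derivatives of $X_t$.
4. Negative moments of the determinant of the Malliavin matrix.

A more elementary method freezes the coefficients on a last interval $[t-\varepsilon,t]$; see [FP, DR, R], and [OT] for additive Volterra noise. The freezing error is a fixed power of $\varepsilon$, so this method yields only a finite order of regularity.

**What is new.** We prove the full theorem without parts 2–4 and without the global bounds for linear equations. What remains of part 1 is the contraction argument that constructs the solution.

We write $W=V+Zh$, where $Z$ is a Gaussian vector of size $\varepsilon^H$ independent of $V$, and $h$ is a deterministic function vanishing on $[0,t-\varepsilon]$. We keep the exact dependence of $X_t$ on $Z$, so there is no freezing error. This dependence is governed by a single contraction, and its derivatives are therefore bounded by deterministic constants outside an event of very small probability. Ordinary integration by parts in $Z$ then gives

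$$
|\mathbb E e^{i\xi\cdot X_t}|\le C_n\big(\varepsilon^n+(|\xi|\varepsilon^H)^{-n}\big)\qquad\text{for every }n,
$$

and we take $\varepsilon\approx1/|\xi|$.

The argument uses ellipticity only for $\sigma(t,t,\cdot)$, and it gives a local statement at no extra cost. Section 6, which is not needed for the proof, gives a counterexample to the separate absolute continuity statement [BMN, Theorem 4.3].

**Borrowed ideas and tools.** Choosing the last interval according to the frequency comes from [FP]. Localized characteristic functions are used in [FP, DM]. Summing the memory term over short blocks is as in [BMN], and differentiating the solution by the implicit function theorem is as in [NS].

No result of those papers is used. Besides textbook analysis and probability, we need only Young's inequality and the Mandelbrot–Van Ness representation. Both are stated below.

## 2. The theorem

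Write $[y]_\theta$ for the $\theta$-Hölder seminorm and $|y|_\theta=\sup|y|+[y]_\theta$. Matrices and multilinear maps carry operator norms. The space $C_b^\infty$ consists of smooth functions that are bounded together with all their derivatives.

Let $b:[0,T]^2\times\mathbb R^d\to\mathbb R^d$ and $\sigma:[0,T]^2\times\mathbb R^d\to\mathbb R^{d\times m}$ be measurable, and smooth in $x$. Assume that there are $\theta\in(1-H,\frac12)$, constants $K_n$ and functions $\ell_n\in L^2(0,T)$ such that the following hold for all $u,v,s,x$.

**(A1)** For $n\ge0$,
$$|\partial_x^n\sigma(u,\cdot,x)|_\theta\le K_n,\qquad |\partial_x^n\sigma(u,\cdot,x)-\partial_x^n\sigma(v,\cdot,x)|_\theta\le K_n|u-v|.$$

**(A2)**
$$|b(u,s,x)|\le\ell_0(s),\qquad |b(u,s,x)-b(v,s,x)|\le K_0|u-v|.$$

**(A3)** For $n\ge1$,
$$|\partial_x^nb(u,s,x)|\le\ell_n(s)+K_n|x|,\qquad |\partial_x^nb(u,s,x)-\partial_x^nb(v,s,x)|\le K_n|u-v|^\theta.$$

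**Theorem.** *Assume (A1)–(A3) and fix $t\in(0,T]$. Equation (1) has a unique solution on $[0,t]$ with $\theta$-Hölder paths.*

*(i) If there is $\rho>0$ such that $|\sigma(t,t,x)^\top e|\ge\rho$ for all $x$ and all unit vectors $e\in\mathbb R^d$, then $X_t$ has a density in $C_b^\infty(\mathbb R^d)$.*

*(ii) In general, the law of $X_t$ has a $C^\infty$ density on the open set $O=\{x:\operatorname{rank}\sigma(t,t,x)=d\}$.*

### Part (i) contains [BMN, Theorem 4.5]

That theorem assumes that $\sigma$ is bounded and that $|\sigma(u,s,x)^\top e|\ge\rho$ for all $u,s,x$ and all unit vectors $e$. For some $\alpha\in(1-H,\frac12)$ and $\beta>\alpha$, its hypotheses also include the following uniform conditions on all $x$-derivatives $\tilde\sigma,\tilde b$ of $\sigma,b$, order zero included.

- **(H1)(1), (3), (4).** The functions $\tilde\sigma$ and $\partial_u\tilde\sigma$ are Lipschitz in $x$ and $\beta$-Hölder in $s$, and $\tilde\sigma$ is Lipschitz in $u$.
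- **(H2)(2), (3).** The function $\tilde b$ is Lipschitz in $u$, and $|\tilde b|\le L_0|x|+b_0(u,s)$ for some $L_0$ and some $b_0\in L^2([0,T]^2)$. For $b$ itself, $L_0|x|$ is replaced by $L_0$.

Take $\theta=\alpha$. The first item gives (A1), by the mean value theorem applied to $u\mapsto\tilde\sigma(u,s,x)-\tilde\sigma(u,s',x)$. For the second item, Fubini's theorem provides $u_0$ with $b_0(u_0,\cdot)\in L^2$. Comparing $\tilde b(u,s,x)$ with $\tilde b(u_0,s,x)$ gives (A2) and (A3). The solution in [BMN] has paths in $C^{1-\alpha}\subset C^\theta$, so it coincides with ours.

One might read [BMN] as allowing smaller Hölder exponents in time for the higher derivatives. That case is also covered. Condition (H1)(1) still bounds $\partial_x^k\sigma$ and its difference quotients in $u$ for every $k\ge1$. The remaining Hölder bounds follow from the interpolation inequality
$$\|\partial_x^nf\|_\infty\le C\|f\|_\infty^{1-n/k}\|\partial_x^kf\|_\infty^{n/k}$$
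with $k$ large. Apply it to the $s$-increments of $\sigma$ and of its difference quotients in $u$, and to the $u$-increments of $b$.

## 3. Solving the equation block by block

Fix $\gamma\in(1-\theta,H)$. In Sections 3 and 4 we replace $W$ by a deterministic path $g\in C^\gamma([0,t];\mathbb R^m)$.

Divide $[0,t]$ into $N$ blocks of length $\varepsilon=t/N\le1$, and put

$$
\kappa=\kappa(g)=\varepsilon^\theta+\varepsilon^\gamma[g]_\gamma .
$$

The constants $C,C_n$ may depend on the data of the equation and on $t,\theta,\gamma$. They never depend on $N$, on $g$ or on the block.

On a block $J=[\tau,\tau+\varepsilon]$ we use the submultiplicative norm

$$
\|y\|=\sup_J|y|+\varepsilon^\theta[y]_{\theta;J}.
$$

Let $E$ be the Banach space $C^\theta(J;\mathbb R^d)$ with this norm.

Since $\theta+\gamma>1$, Young's theorem [Y] says that for $k\in C^\theta$ the Riemann–Stieltjes integral exists and satisfies

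$$
\Big|\int_r^{r'}k\,dg-k_r(g_{r'}-g_r)\Big|\le C[k]_\theta[g]_\gamma|r'-r|^{\theta+\gamma}. \tag{2}
$$

Thus $|\int_r^{r'}k\,dg|\le C\|k\|[g]_\gamma|r'-r|^\gamma$ for $r,r'\in J$. For $k\in L^2(J)$, the Cauchy–Schwarz inequality gives $|\int_r^{r'}k\,ds|\le\|k\|_{L^2(J)}|r'-r|^{1/2}$. As $\theta<\frac12<\gamma$, we obtain

$$
\Big\|\int_\tau^\cdot k\,dg\Big\|\le C\kappa\|k\|,\qquad
\Big\|\int_\tau^\cdot k\,ds\Big\|\le2\varepsilon^{1/2}\|k\|_{L^2(J)}. \tag{3}
$$

For $y\in E$, $u\in[0,t]$ and $r\in J$, define

$$
I(u,r)=\int_\tau^r b(u,s,y_s)\,ds+\int_\tau^r\sigma(u,s,y_s)\,dg_s,
\qquad A_g(y)(r)=I(r,r).
$$

For $a\in\mathbb R^d$, let $U_a=\{y\in E:\|y-a\|<2\}$.

**Lemma 1.** *The map $A_g:U_a\to E$ is $C^\infty$. Uniformly in $a$ and in $y\in U_a$,*

$$
\|I(u,\cdot)\|\le C\kappa,\qquad \|I(u,\cdot)-I(v,\cdot)\|\le C\kappa|u-v|, \tag{4}
$$

$$
\|A_g(y)\|\le C\kappa,\qquad \|D^nA_g(y)\|\le C_n(\kappa+\varepsilon|a|)\quad(n\ge1). \tag{5}
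$$

*Proof.* Let $n\ge0$, and let $w^1,\dots,w^n\in E$ have norm at most $1$. Define $I_n$ in the same way as $I$, but with the integrands
$$\partial_x^nb(u,s,y_s)[w^1_s,\dots,w^n_s]\quad\text{and}\quad\partial_x^n\sigma(u,s,y_s)[w^1_s,\dots,w^n_s].$$

Since $\varepsilon^\theta[y]_\theta<2$, assumption (A1) gives

$$
\|\partial_x^n\sigma(u,\cdot,y_\cdot)\|\le K_n+2K_{n+1}.
$$

The increment between $u$ and $v$ obeys the same bound multiplied by $|u-v|$. By (A2) and (A3), the $L^2(J)$ norm of $\partial_x^nb(u,\cdot,y_\cdot)$ is at most $C_n(1+\varepsilon^{1/2}|a|)$, and that of its increment is at most $C_n|u-v|^\theta$. Hence (3) and $\varepsilon^{1/2}\le\kappa$ give

$$
\|I_n(u,\cdot)\|\le C_n(\kappa+\varepsilon|a|),\qquad
\|I_n(u,\cdot)-I_n(v,\cdot)\|\le C_n\kappa|u-v|^\theta.
$$

When $n=0$, assumption (A2) removes the term $\varepsilon|a|$ and replaces the exponent $\theta$ by $1$. This proves (4).

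Next, for $u,v\in J$,

$$
|I_n(u,u)-I_n(v,v)|\le|I_n(u,u)-I_n(v,u)|+|I_n(v,u)-I_n(v,v)|.
$$

So the diagonal $u\mapsto I_n(u,u)$ defines an $n$-linear map $A^{(n)}(y):E^n\to E$ satisfying the bounds in (5), with $A^{(0)}=A_g$.

It remains to show that $DA^{(n)}=A^{(n+1)}$. For $y,y+w\in U_a$, Taylor's formula for $b$ and $\sigma$ gives, pointwise on $J$,

$$
A^{(n)}(y+w)-A^{(n)}(y)-A^{(n+1)}(y)[w,\cdot]
=\int_0^1(1-\lambda)A^{(n+2)}(y+\lambda w)[w,w,\cdot]\,d\lambda .
$$

The integrals in $\lambda$ and $g$ commute because, by (2), the Riemann sums converge uniformly in $\lambda$. The right side has operator norm $O(\|w\|^2)$, as required. ∎

**Lemma 2.** *For every $g\in C^\gamma$, equation (1) driven by $g$ has a unique solution $x=x(g)\in C^\theta([0,t];\mathbb R^d)$, and each $x_u(g)$ is a Borel function of $g$. There is $\delta_0\in(0,1)$, independent of $N$ and $g$, with the following property. If $\kappa\le\delta_0$, then on each block, with $a=x_\tau$,*

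$$
\varepsilon|a|\le C\kappa,\qquad \|x-a\|\le C\kappa,\qquad \sup_{U_a}\|DA_g\|\le C\kappa, \tag{6}
$$

*where $C\delta_0\le\frac12$.*

*Proof.* Let $\kappa\le\delta_0$, with $\delta_0$ to be chosen. Suppose that a solution has been constructed up to the left endpoint $\tau$ of a block $J$, and that $\|x-x_{\tau'}\|\le1$ on every earlier block $[\tau',\tau'+\varepsilon]$. On $J$ the equation reads

$$
y=f+A_g(y),\qquad f(u)=x_0+\int_0^\tau b(u,s,x_s)\,ds+\int_0^\tau\sigma(u,s,x_s)\,dg_s .
$$

Put $a=f(\tau)=x_\tau$. Summing (4) over the earlier blocks gives

$$
|a|\le|x_0|+CN\kappa,\qquad |f(u)-f(v)|\le CN\kappa|u-v|.
$$

Since $N\varepsilon=t$ and $\varepsilon\le\kappa$, it follows that $\varepsilon|a|\le C\kappa$ and $\|f-a\|\le C\kappa$. By (5),

$$
\|f+A_g(y)-a\|\le C\kappa,\qquad \|DA_g(y)\|\le C\kappa\qquad(y\in U_a).
$$

The constant $C$ is the same for all blocks. Choose $\delta_0$ so that $C\delta_0\le\frac12$. Then $y\mapsto f+A_g(y)$ is a contraction of the closed ball $\{\|y-a\|\le1\}$. Its fixed point starts at $a$, extends the solution to $J$, and satisfies (6). This completes the induction.

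Every $g\in C^\gamma$ has $\kappa\le\delta_0$ for large $N$, which gives existence. Every $C^\theta$ solution satisfies $\|x-x_\tau\|\le2\varepsilon^\theta[x]_\theta\le1$ on all blocks for large $N$, so it agrees block by block with the solution just constructed. Finally, $x_u(g)$ is obtained as a limit of Picard iterates, so it is Borel in $g$. ∎

## 4. Moving the noise on the last block

From now on, $\tau=t-\varepsilon$ and $J=[\tau,t]$. Define

$$
h_u=\big((u-\tau)_+/\varepsilon\big)^{H+1/2},\qquad u\in[0,t].
$$

This function vanishes on $[0,\tau]$ and increases to $h_t=1$. It satisfies $|h_u-h_v|\le2\min(1,|u-v|/\varepsilon)$, so $\varepsilon^\gamma[h]_\gamma\le2$.

**Lemma 3.** *Suppose that $\kappa(g)\le\delta\le\delta_0/3$. Then $F_g(z)=x_t(g+zh)$ is smooth on the ball $\{z\in\mathbb R^m:|z|<\delta\}$. On this ball,*

$$
|D^nF_g(z)|\le C_n\quad(n\ge1),\qquad |DF_g(z)-\sigma(t,t,F_g(z))|\le C_*\delta, \tag{7}
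$$

*with constants independent of $N$, $g$ and $\delta$.*

*Proof.* We have $\kappa(g+zh)\le3\delta\le\delta_0$, so Lemma 2 applies. Since $h=0$ on $[0,\tau]$, the function $f$ and the point $a$ of the last block do not depend on $z$. The restriction $y(z)\in U_a$ of $x(g+zh)$ to $J$ therefore solves

$$
y=f+A_{g+zh}(y)=f+A_g(y)+S(y)z,\qquad S(y)(u)=\int_\tau^u\sigma(u,s,y_s)\,dh_s. \tag{8}
$$

By Lemma 1 and $\varepsilon|a|\le C$, the map $A_g$ and its derivatives are bounded on $U_a$ by constants $C_n$. The same holds for $S$, because $S(y)e=A_{g+eh}(y)-A_g(y)$ and $\kappa(g+eh)\le3$ for unit vectors $e\in\mathbb R^m$. Moreover, (6) gives $\|DA_{g+zh}\|\le\min(\frac12,C\delta)$ on $U_a$.

Subtracting (8) at two points gives

$$
\|y(z)-y(z')\|\le\tfrac12\|y(z)-y(z')\|+C|z-z'|.
$$

Thus $z\mapsto y(z)$ is continuous. By the implicit function theorem it is smooth, and

$$
Dy(z)=R(y(z),z),\qquad R(y,z)=\big(\mathrm{Id}-DA_{g+zh}(y)\big)^{-1}S(y).
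$$

The inverse has norm at most $2$, so $R$ and its derivatives are bounded by constants $C_n$. The chain rule and induction give $\|D^ny(z)\|\le C_n$ for all $n\ge1$. Since $F_g(z)=y(z)_t$, the first bound in (7) follows.

The Neumann series also gives $\|Dy-S(y)\|\le C\delta$. As $dh$ is a probability measure on $J$,

$$
|S(y)(t)-\sigma(t,t,y_t)|\le\sup_{s\in J}|\sigma(t,s,y_s)-\sigma(t,t,y_t)|
\le K_0\varepsilon^\theta+2K_1\|y-a\|\le C\delta .
$$

These two estimates give the second bound in (7). ∎

## 5. Proof of the theorem

By Kolmogorov's continuity criterion, $[W]_\gamma$ has finite moments of all orders. Lemma 2 therefore gives the unique solution $X=x(W)$.

Let $\varphi\in C_b^\infty(\mathbb R^d)$ and $\rho>0$ satisfy

$$
|\sigma(t,t,x)^\top e|\ge\rho\qquad\text{for }x\in\operatorname{supp}\varphi,\ |e|=1. \tag{9}
$$

We show that $\Phi(\xi)=\mathbb E[\varphi(X_t)e^{i\xi\cdot X_t}]$ decays faster than every power of $|\xi|$.

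Fix $\delta\in(0,\delta_0/3]$ with $C_*\delta\le\rho/2$. Fix a smooth function $\chi:\mathbb R^m\to[0,1]$ with compact support in $\{|z|<\delta\}$ and equal to $1$ on $\{|z|\le\delta/4\}$. Constants may now also depend on $\varphi,\rho,\delta,\chi$, but not on $N$ or $\xi$. Take $N$ large enough that $\varepsilon^\theta\le\delta/4$.

**Step 1: split off one Gaussian vector.** The law of $X_t$ depends only on the law of $W$. We may thus use the Mandelbrot–Van Ness representation [MV]:

$$
W_u=c_H\int_{\mathbb R}\big((u-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\,dB_r,
$$

where $B$ is a two-sided $m$-dimensional Brownian motion and $c_H>0$. Put $c=c_H/(H+\frac12)$. For $u\in[0,t]$,

$$
\operatorname{Cov}(W_u,B_t-B_\tau)=c\,(u-\tau)_+^{H+1/2}\,\mathrm{Id}=c\,\varepsilon^{H+1/2}h_u\,\mathrm{Id}.
$$

Define

$$
Z=c\,\varepsilon^{H-1/2}(B_t-B_\tau),\qquad V=W-Zh\quad\text{on }[0,t].
$$

Then $V$ and $Z$ are jointly Gaussian and uncorrelated, hence independent. The vector $Z$ has law $\mathcal N(0,c^2\varepsilon^{2H}\mathrm{Id})$. By scaling, its density $p$ satisfies

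$$
\|D^kp\|_{L^1}\le C_k\varepsilon^{-kH}\qquad(k\ge0). \tag{10}
$$

**Step 2: condition on $V$.** If $\varepsilon^\gamma[W]_\gamma\le\delta/4$ and $|Z|\le\delta/4$, then $\chi(Z)=1$ and

$$
\kappa(V)\le\varepsilon^\theta+\varepsilon^\gamma[W]_\gamma+2|Z|\le\delta .
$$

By Markov's inequality, each of these two conditions fails with probability at most $C_n\varepsilon^n$, for every $n$. Since $X_t=F_V(Z)$, independence gives

$$
\Phi(\xi)=\mathbb E\Big[\mathbf 1_{\{\kappa(V)\le\delta\}}\int_{\mathbb R^m}e^{i\xi\cdot F_V(z)}q(z)\,dz\Big]+O(\varepsilon^n),
\qquad q=(\varphi\circ F_V)\,\chi\,p. \tag{11}
$$

**Step 3: integrate by parts.** Fix $V$ with $\kappa(V)\le\delta$, let $\xi\ne0$, and put $\psi=\xi\cdot F_V/|\xi|$. By (7) and (9), on the support of $q$ we have

$$
|\nabla\psi|\ge\rho/2,\qquad |D^k\psi|\le C_k\quad(k\ge1).
$$

Define $Lq=\operatorname{div}\big(q\,\nabla\psi/|\nabla\psi|^2\big)$. The function $q$ is smooth and compactly supported, so $n$ integrations by parts give

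$$
\int e^{i|\xi|\psi}q\,dz=\Big(\frac{i}{|\xi|}\Big)^n\int e^{i|\xi|\psi}L^nq\,dz .
$$

By the product and chain rules, $|L^nq|\le C_n\sum_{k\le n}|D^kp|$, with $C_n$ independent of $V$. Combining this with (10) and (11), we obtain

$$
|\Phi(\xi)|\le C_n\big(\varepsilon^n+(|\xi|\varepsilon^H)^{-n}\big).
$$

For large $|\xi|$, choose $N=\lceil|\xi|\rceil$. Then $|\Phi(\xi)|\le C_n|\xi|^{-(1-H)n}$ for every $n$. By Fourier inversion, the measure $\varphi(x)\,\mathbb P(X_t\in dx)$ has a density in $C_b^\infty$.

Taking $\varphi=1$ proves (i). By compactness, every $\varphi\in C_c^\infty(O)$ satisfies (9) for some $\rho>0$, which proves (ii). ∎

## 6. Nondegeneracy at the initial point is not enough

Theorem 4.3 of [BMN] asserts that, for sufficiently regular coefficients, the law of $X_t$ is absolutely continuous for every $t>0$ provided that $\sigma(u,s,x_0)$ has rank $d$ for all $u,s$. This is false as stated, because the memory in the drift can cancel the earlier noise. Under (A1)–(A3), part (ii) of our theorem is a valid substitute.

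**Proposition.** *Let $d=m=1$, $T=3$ and $x_0=0$. There are $b,\sigma\in C_b^\infty(\mathbb R^3)$ such that $\sigma(u,s,0)=1$ for all $u,s$, and $\mathbb P(X_3=3)>0$.*

Such coefficients satisfy all the regularity hypotheses of [BMN].

*Proof.* Choose functions in $C_b^\infty(\mathbb R)$ as follows:

- $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,3]$.
- $\nu(0)=1$ and $\nu=0$ on $[\frac14,\infty)$.
- $0\le\lambda\le1$, $\lambda=0$ on $[0,2]$, and $\lambda(3)=1$.
- $\omega$ is supported in $[1,2]$ and has integral $1$.
- $j(x)=x$ for $|x|\le1$.

Set

$$
\sigma(u,s,x)=\eta(s)+(1-\eta(s))\nu(x),\qquad b(u,s,x)=1-\lambda(u)\omega(s)j(x-s),
$$

and let

$$
G_u=\int_0^u\eta\,dW=\eta(u)W_u-\int_0^u\eta'(s)W_s\,ds.
$$

For every $r>0$ we have $\mathbb P(\|W\|_\infty<r)>0$. Indeed, by separability the law of $W$ charges some ball of radius $r/2$ in $C[0,3]$. So $\mathbb P(\|W-W'\|_\infty<r)>0$ for an independent copy $W'$, and $(W-W')/\sqrt2$ has the law of $W$. Since $\|G\|_\infty\le C\|W\|_\infty$, the event $\{\|G\|_\infty<\frac14\}$ has positive probability.

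On this event, put $Y_u=u+G_u-\lambda(u)G_1$. Since $G_u=G_1$ for $u\ge1$, we have $Y_s>\frac14$ for all $s\ge\frac12$. Hence $\sigma(u,s,Y_s)=\eta(s)$ for all $s$. Also $Y_s-s=G_1$ on $[1,2]$, so

$$
\int_0^u b(u,s,Y_s)\,ds=u-\lambda(u)G_1 .
$$

Thus $Y$ solves (1). By uniqueness, $X_3=Y_3=3$ on this event. ∎
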